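\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Integrable magnetic billiards]{The algebraic Birkhoff conjecture for magnetic billiards on surfaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study billiards in a nonzero constant magnetic field on the sphere, the hyperbolic plane and the Euclidean plane. We prove that if there is a non-constant first integral which is polynomial, or merely rational, in the velocities, then the boundary consists of arcs of orbits of a single one-parameter group of isometries. Thus the only such bounded tables are discs and concentric annuli. The result is local, needs no convexity, and holds for every magnitude of the field. We also exclude real-analytic integrals: in non-circular ellipses for all magnitudes, and for any algebraic boundary of non-constant curvature for all but finitely many.
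\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Sigma$ be the complete simply connected oriented surface of constant curvature $K\in\{0,1,-1\}$, and let $\Omega\subset\Sigma$ be a connected open set. In a magnetic field of constant magnitude $\beta>0$, a particle of unit speed travels along curves of geodesic curvature $\beta$. These are the Larmor circles, except when $K=-1$ and $\beta\le1$, where they are horocycles or equidistant curves. At $\partial\Omega$ the velocity $v$ is replaced by its mirror image $v^*$ in the tangent line. This is the magnetic billiard of Robnik and Berry \cite{RB}.

The magnetic billiard in a disc has an integral linear in the velocities. Bialy and Mironov conjectured that no other convex table is integrable \cite{BM1}. For a non-circular table whose boundary has curvature $k>\beta$, they excluded polynomial integrals for all but finitely many $\beta$. They did this first in the plane \cite{BM1}, and then on the sphere and, for $\beta>1$, on the hyperbolic plane \cite{BM2}. In \cite{BM2} they raised the problems of completing the algebraic version of the conjecture and of treating the hyperbolic range $0<\beta\le1$.

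With Shalom they obtained the same conclusion for strong fields in the plane \cite{BMS}. Recently Bhandari \cite{Bh} removed the exceptional values in that setting, that is, for a plane $C^\infty$ Jordan curve and a Larmor radius less than half of its tubular radius. A different hypothesis, total integrability, is treated in \cite{B}. For ordinary billiards the algebraic Birkhoff conjecture was proved by Glutsyuk \cite{G}, following work of Bolotin and of Bialy and Mironov.

We settle the algebraic conjecture in all three geometries and for all $\beta>0$, and we allow rational integrals.

\begin{definition}\label{def}
A continuous real function on $T_1\Sigma|_{\overline\Omega}$ is \emph{polynomial in the velocities} if, for some $n$, it is a trigonometric polynomial of degree at most $n$ on every unit tangent circle. Let $\Phi_1,\Phi_2$ be two such functions, where $\Phi_2$ vanishes identically on none of these circles. We call $\Phi=\Phi_1/\Phi_2$ a \emph{rational integral} of the magnetic billiard if

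1. $\Phi$ is constant along every arc of a trajectory in $\Omega$;

2. $\Phi(x,v)=\Phi(x,v^*)$ at every smooth point $x\in\partial\Omega$.

\noindent Equalities between fractions are understood after clearing denominators. Polynomial integrals are the case $\Phi_2=1$.
\end{definition}

\begin{theorem}\label{all}
Let $\Omega\ne\Sigma$ be a bounded domain whose boundary consists of finitely many disjoint piecewise $C^1$ Jordan curves, and let $\beta>0$ be arbitrary. The magnetic billiard in $\Omega$ has a non-constant rational integral if and only if $\Omega$ is a round disc or an annulus between two concentric circles.
\end{theorem}

This follows from the local Theorem \ref{main}, which also covers unbounded tables. As in \cite{BM1,BM2}, we regard the integral as a function on the space of trajectories. As in \cite{Bh}, we compare its two leading Fourier modes on the normalization of the complexified boundary. The new point for $K=\pm1$ is that these modes give two differential equations on the absolute conic, and a count of residues solves them without any information on the real curve.

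Our second result concerns a much wider class of integrals. By an \emph{analytic integral at} a unit vector tangent to a boundary arc $\gamma$ we mean a germ, at this vector, of a real-analytic function on $T_1\Sigma$ which is invariant under the flow and under reflection in $\gamma$.

\begin{theorem}\label{analytic}
Let $\gamma$ be a regular analytic arc of an algebraic curve on $\Sigma$, with non-constant geodesic curvature. For all but finitely many $\beta>0$, every analytic integral at a tangent vector of $\gamma$ is constant. If $\gamma$ is an arc of a non-circular ellipse, this holds for all $\beta>0$.
\end{theorem}

\begin{remark}
We do not prove the conjecture for analytic integrals on arbitrary tables, nor for integrability in the sense of a foliation by invariant curves near the boundary. For ordinary plane billiards the latter is the subject of the preprint \cite{OA}.
\end{remark}

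For $K=\pm1$ we put $\langle x,y\rangle=x_1y_1+x_2y_2+Kx_3y_3$ and take $\Sigma$ to be $\{\langle x,x\rangle=K\}\subset\R^3$, or its upper sheet if $K=-1$. For $K=0$ we take $\Sigma=\R^2$ and, except in Section \ref{san}, rescale so that $\beta=1$. Scalar products are extended bilinearly to complex vectors, and $J$ is the rotation of tangent planes by $\pi/2$.

\section{\bf Larmor circles and the space of trajectories}

Along a trajectory $\frac d{dt}Jv=-\beta v$, so the vector
\[
\cL(x,v)=\beta x+Jv
\]
is conserved. For a Larmor circle it is a multiple of the center, but it is defined for every $\beta$. It lies on the irreducible complex surface
\[
\cQ=\{y\in\C^3:\langle y,y\rangle=1+K\beta^2\}\quad(K=\pm1),\qquad \cQ=\C^2\quad(K=0).
\]
The fibre of $\cL$ over $y$ is a single trajectory, namely $\{\langle x,y\rangle=K\beta\}$, or $\{\langle x-y,x-y\rangle=1\}$ in the plane. Its complexification is a smooth conic.

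For fixed $x$ the vectors $\cL(x,v)$ form a circle $C_x\subset\cQ$ centered at $\beta x$. We use the same symbol for its complexification. If $x$ lies on a regular $C^1$ arc $\gamma$, the reflection $v\mapsto v^*$ is an involution $\sigma_x$ of $C_x$, which moves each point parallel to $\gamma'$. A rational function $F$ on $\cQ$ is \emph{symmetric along} $\gamma$ if $F|_{C_x}$ is defined and $\sigma_x$-invariant for all but finitely many $x\in\gamma$.

The following extension of \cite[Theorem 3.1]{BM2} is proved in Section \ref{srat}.

\begin{theorem}\label{rational}
If $\Phi$ satisfies condition 1 of Definition \ref{def}, then $\Phi=F\circ\cL$ over $\overline\Omega$ for a real rational function $F$ on $\cQ$.
\end{theorem}

A denominator of $F$ vanishes identically on only finitely many $C_x$. So condition 2 on an arc $\gamma$ makes $F$ symmetric along $\gamma$.

Parametrize $\gamma$ by arc length and put $\gamma_+=\cL(\gamma,\gamma')$. This is the counterpart of the parallel curve in \cite{BM1,BM2}, and the next argument comes from those papers.

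\begin{proposition}\label{alg}
Let a non-constant $F$ be symmetric along an analytic arc $\gamma$. Then $\gamma$ lies on an irreducible algebraic curve. If $F$ is a polynomial, it is constant on $\gamma_+$.
\end{proposition}

\begin{proof}
We have $\gamma_+'=(\beta-k)\gamma'$, which is tangent to $C_x$ at the fixed point $\gamma_+$ of $\sigma_x$. Hence $(F\circ\gamma_+)'=0$ wherever the denominator of $F$ is nonzero. If $k\equiv\beta$, then $\gamma$ is a trajectory and lies on a conic.

Otherwise $\gamma_+$ is a non-constant arc of an algebraic curve, either a level curve of $F$ or the zero set of the denominator. Its unit tangent $\pm\gamma'$ is an algebraic function on that curve, and so is $x=\gamma(s)$. Indeed, $x=\gamma_+-J\gamma'$ if $K=0$. If $K=\pm1$, then $x$ is one of at most two points of $\Sigma$ on the line $\langle x,\gamma_+\rangle=K\beta$, $\langle x,\gamma'\rangle=0$. Finally, an analytic arc of an algebraic curve lies on one irreducible component.
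\end{proof}

\subsection{Main result and example}
Call a function $\psi$ on $\Sigma$ a \emph{height} if $\psi(x)=\langle c,x\rangle$ with a real $c\neq0$, or if $K=0$ and $\psi(x)=|x-c|^2$. The level curves of a height are the orbits of a one-parameter group of isometries. They are concentric circles, parallel lines, horocycles with a common center, or the equidistants of a geodesic.

\begin{theorem}\label{main}
Let $\beta>0$, and let $\Phi=\Phi_1/\Phi_2$ be non-constant and satisfy condition 1 of Definition \ref{def}. There is a height $\psi$, depending only on $\Phi$, which is constant on every regular $C^1$ arc $\gamma\subset\partial\Omega$ on which condition 2 holds. In particular, every such arc has constant geodesic curvature.
\end{theorem}

\noindent{\bf Example.} Conversely, any table bounded by level curves of a height $\psi$ has the integral $\psi\circ\cL$, with $\psi$ extended by the same formula. It is linear in $v$ on the unit circle. It is preserved by reflection because $\cL(x,v)-\cL(x,v^*)$ is tangent to the boundary. So Theorem \ref{main} is a complete classification. Ellipses show that it fails for $\beta=0$.

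\begin{proof}[Proof of Theorem \ref{all}]
Each boundary curve lies in a level set of one and the same height. A nonempty level set is a point, a circle, or an embedded copy of $\R$. Hence the boundary curves are concentric circles, and $\Omega$ is a component of their complement. The Example gives the converse.
\end{proof}

Since $\psi\circ\gamma$ is $C^1$, it suffices in Theorem \ref{main} to show that every arc in question contains a subarc on which $\psi$ is constant. We may therefore shrink $\gamma$ freely, provided that $\psi$ is determined by $F$ alone.

\section{\bf Proof of the main theorem on the sphere and the hyperbolic plane}\label{scurved}

Identify $\C^3$ linearly with the space of polynomials $y=y_0T^2-2y_1T+y_2$ in such a way that
\[
\langle y,y\rangle=K(y_1^2-y_0y_2).
\]
The isotropic lines are spanned by $(T-p)^2$, $p\in\C$, and by $1$, which corresponds to $p=\infty$. They form the absolute $\Delta=\C P^1$. We are free to change the identification by a M\"obius transformation of $T$. Apart from finitely many points with a root at infinity, every $x\in\Sigma$ can be written uniquely as
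\begin{equation}\label{x}
x=\frac{2(T-z)(T-w)}{z-w}.
\end{equation}
Then
\begin{equation}\label{dx}
dx=2\,\frac{(T-z)^2dw-(T-w)^2dz}{(z-w)^2},\qquad
\langle dx,dx\rangle=\frac{4K\,dz\,dw}{(z-w)^2}.
\end{equation}
In particular $z',w'\ne0$ along a regular real arc. The points $z,w\in\Delta$ are the two isotropic directions of $T_x\Sigma$. Therefore $w=z^\dagger$, where $\dagger$ is the antiholomorphic involution of $\Delta$ induced by complex conjugation in $\C^3$.

Write $F=F_1/F_2$. Reducing modulo the equation of $\cQ$, we may assume that the top homogeneous parts of $F_1,F_2$ are not divisible by $\langle y,y\rangle$. Put $N=\deg F_1-\deg F_2$. The ratio of the top parts defines a divisor $\sum\alpha(p)\,p$ of degree $2N$ on $\Delta$, which depends only on $F$.

Fix $\epsilon$ with $\epsilon^2=-K$ and put $B=\beta/\epsilon\ne0$. The functions $\mu=y_1/y_0$ and $\delta=\epsilon/y_0$ are birational coordinates on $\cQ$, and $y=\epsilon\delta^{-1}\bigl((T-\mu)^2+O(\delta^2)\bigr)$. Hence
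\begin{equation}\label{expansion}
F=\delta^{-N}a(\mu)\bigl(1+b(\mu)\delta+O(\delta^2)\bigr),
\end{equation}
where $a\not\equiv0$ and $b$ are rational functions and $\ord_pa=\alpha(p)$ for $p\in\C$. Replacing $F$ by $1/F$ or by $1/(F-\mathrm{const})$ if necessary, we arrange that either $N\ge1$, or $N=0$ and $a$ is non-constant.

The proof rests on the next statement, which is derived in Section \ref{seq}.

\begin{theorem}\label{two}
If $F$ is symmetric along a regular $C^1$ arc, then on a subarc
\begin{gather}
\frac{dz^N}{a(z)}=\frac{dw^N}{a(w)},\label{first}\\
b(z)\,dz-b(w)\,dw=B\;d\log\frac{a(z)a(w)}{(z-w)^{2N}}.\label{second}
\end{gather}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} for $K=\pm1$]
If $N=0$, then (\ref{first}) is a nontrivial algebraic equation. If $N\geq1$, it shows that a subarc solves a holomorphic differential equation $dz=f(z,w)\,dw$. That subarc is analytic, and Proposition \ref{alg} applies. In both cases we may assume that $\gamma$ lies on an irreducible curve in $\Delta\times\Delta$, different from the diagonal.

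Let $X$ be the normalization of this curve. Equations (\ref{first}) and (\ref{second}) hold identically on $X$. The involution $(z,w)\mapsto(w^\dagger,z^\dagger)$ fixes $\gamma$ pointwise, so it preserves the curve. Thus $z,w\colon X\to\Delta$ have the same degree $D\ge1$. Choose the coordinate $T$ so that $\alpha(\infty)=0$ and the curve misses $(\infty,\infty)$. Then $z-w$ has $2D$ poles, hence $2D$ zeros, counted with multiplicity.

For $P\in X$ let $m,m'$ be the local degrees of $z,w$ at $P$, and let $\ell=\ord_P(z-w)$. Put $p=z(P)$ and $p'=w(P)$. If $p,p'$ are finite, the residues in (\ref{second}) give
\begin{equation}\label{residue}
m\res_pb-m'\res_{p'}b=B\bigl(m\alpha(p)+m'\alpha(p')-2N\ell\bigr).
\end{equation}
Suppose that a finite set $S\subset\C$ satisfies $z^{-1}(S)=w^{-1}(S)$, and call this preimage $E$. Sum (\ref{residue}) over $E$. Each of the two terms on the left sums to $D\sum_{p\in S}\res_pb$, so they cancel. Since $B\ne0$,
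\begin{equation}\label{count}
D\sum_{p\in S}\alpha(p)=N\sum_{P\in E}\ell.
\end{equation}

If $N=0$, then $a(z)=a(w)$, and we can take for $S$ the nonempty set of zeros of $a$. This contradicts (\ref{count}). So $N\ge1$.

The order of $dz^N/a(z)$ at $P$ is $m(N-\alpha(p))-N$, also when $p=\infty$. By (\ref{first}),
\begin{equation}\label{orders}
m\bigl(N-\alpha(p)\bigr)=m'\bigl(N-\alpha(p')\bigr).
\end{equation}
Therefore (\ref{count}) applies to $S=\{p:\alpha(p)\ge N\}$.

Let $P$ be a zero of $z-w$, so that $p=p'\in\C$. We claim that $m=m'$. If $\alpha(p)\ne N$, this is (\ref{orders}). If $\alpha(p)=N$, write $a(\mu)\sim a_0(\mu-p)^N$. In a local parameter $t$ the two sides of (\ref{first}) begin with $a_0^{-1}(m\,dt/t)^N$ and $a_0^{-1}(m'dt/t)^N$, so again $m=m'$. Now (\ref{residue}) becomes
\begin{equation}\label{ell}
N\ell=m\,\alpha(p).
\end{equation}
Since $\ell\ge m$, we get $p\in S$. Thus all $2D$ zeros of $z-w$ lie in $E$, and (\ref{count}) gives
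\[
\sum_{p\in S}\alpha(p)=2N.
\]
So $S$ consists of two points with $\alpha=N$, or of one point with $\alpha=2N$. Hence
\[
q(T)=\prod_{p\in S}(T-p)^{\alpha(p)/N}
\]
is a quadratic polynomial. As a vector of $\C^3$, it is determined up to a factor by $F$.

The function $q(z)$ has $2D$ zeros on $X$. By (\ref{ell}), it vanishes to order $\ell$ at each zero of $z-w$, and this accounts for all of them. The same holds for $q(w)$. Since $z$ and $w$ have no common pole, the function
\[
\frac{q(z)q(w)}{(z-w)^2}=\langle q,x\rangle^2-K\langle q,q\rangle
\]
has no poles on $X$; the equality follows directly from (\ref{x}). Hence $\langle q,x\rangle$ is constant on $\gamma$. We take $\psi=\langle c,x\rangle$, where $c$ is a nonzero one among the real and imaginary parts of $q\in\C^3$.
\end{proof}

\section{\bf Two equations on the absolute}\label{seq}

\begin{proof}[Proof of Theorem \ref{two}]
The complex unit vectors tangent to $\Sigma$ at the point (\ref{x}) are
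\[
Jv=\frac{\epsilon}{z-w}\bigl(\lambda^{-1}(T-z)^2+\lambda(T-w)^2\bigr),\qquad\lambda\in\C\setminus\{0\}.
\]
Put $u=dz/dw$ along $\gamma$. By (\ref{dx}), the vectors with parameters $\lambda$ and $u/\lambda$ differ by a multiple of $\gamma'$. So $\sigma_x(\lambda)=u/\lambda$. Adding $\beta x$, we find that $C_x$ is given by
\[
\mu=\frac{z+B(z+w)\lambda+w\lambda^2}{1+2B\lambda+\lambda^2},\qquad
\delta=\frac{(z-w)\lambda}{1+2B\lambda+\lambda^2}.
\]
Shrink $\gamma$ so that $\delta^NF$ is holomorphic and nonzero at $(\mu,\delta)=(z,0)$ and $(w,0)$. Write $F(\lambda)$ for the restriction to $C_x$. As $\lambda\to0$, formula (\ref{expansion}) gives
\begin{align*}
F(\lambda)&=\frac{a(z)}{(z-w)^N\lambda^N}\bigl(1+U\lambda+O(\lambda^2)\bigr),\\
F(u/\lambda)&=\frac{u^Na(w)}{(z-w)^N\lambda^N}\bigl(1+u^{-1}V\lambda+O(\lambda^2)\bigr),
\end{align*}
where
\begin{align*}
U&=2NB+(z-w)\Bigl(b(z)-B\frac{a'(z)}{a(z)}\Bigr),\\
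V&=2NB+(z-w)\Bigl(b(w)+B\frac{a'(w)}{a(w)}\Bigr).
\end{align*}
The two series are equal. Their first terms give (\ref{first}). Their second terms give $U\,dz=V\,dw$, which is (\ref{second}) multiplied by $z-w$.
\end{proof}

\section{\bf Proof of the main theorem in the plane}

Put $z=x_1+ix_2$ and $w=x_1-ix_2$, and let $Z,W$ be the same coordinates on $\cQ$. The circle $C_x$ is $(Z,W)=(z+\lambda,w+\lambda^{-1})$, and $\sigma_x(\lambda)=-u/\lambda$ with $u=dz/dw$.

We first reduce to polynomials. Write $F=F_1/F_2$ with coprime real polynomials. Inverting $F$ if necessary, assume that $F_1$ is non-constant. Shrink $\gamma$ so that neither $F_i$ vanishes identically on any $C_x$, and so that each of the finitely many common zeros $(Z_0,W_0)$ of $F_1,F_2$ lies on all $C_x$ or on none. If it lies on all of them, differentiating $(Z_0-z)(W_0-w)=1$ shows that it is a fixed point of $\sigma_x$.

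It follows that the divisor of $F_1|_{C_x}$ is $\sigma_x$-invariant for $\lambda\ne0,\infty$. The orders at $0$ and $\infty$ are equal because $F_1$ is real. Hence $F_1\circ\sigma_x=\pm F_1$, and we replace $F$ by the polynomial $F_1^2$.

Since $F$ is real, it has the same degree $N\ge1$ in $Z$ and in $W$, and
\[
F=a(Z)W^N+b(Z)W^{N-1}+\dots=\bar a(W)Z^N+\bar b(W)Z^{N-1}+\dots,
\]
where $d=\deg a\le N$ and $\deg b\le N$. Put $R=(a'+b)/a$. On $C_x$ we have
\begin{align*}
F&=\lambda^{-N}a(z)\bigl(1+(Nw+R(z))\lambda+\dots\bigr)&&(\lambda\to0),\\
F&=\lambda^{N}\bar a(w)\bigl(1+(Nz+\bar R(w))\lambda^{-1}+\dots\bigr)&&(\lambda\to\infty).
\end{align*}
Symmetry yields the two leading identities of \cite{Bh}, in the form
\begin{equation}\label{plane}
\frac{dz^N}{a(z)}=\frac{(-dw)^N}{\bar a(w)},\qquad N\,d(zw)+R(z)\,dz+\bar R(w)\,dw=0.
\end{equation}
As in Section \ref{scurved}, we may assume that $\gamma$ is analytic and algebraic. Let $X$ be the compact Riemann surface of the functions $z$, $w$ and $\tau=dz/ds=\sqrt u$. Then (\ref{plane}) holds on $X$. With $m$ the local degree of $z$ at $P$,
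\begin{equation}\label{planeord}
\ord_P\frac{dz^N}{a(z)}=
\begin{cases}
-N+m(N-\ord_{z(P)}a),& z(P)\ne\infty,\\
-N-m(N-d),& z(P)=\infty,
\end{cases}
\end{equation}
and likewise for $w$.

\smallskip
Case 1: $d=N$. Here we follow Bhandari \cite{Bh}. As $R$ is bounded at infinity, $z$ and $w$ have no common pole, since there $d(zw)$ would dominate the other terms in (\ref{plane}). Take a pole $P$ of $w$ and put $z_0=z(P)$. By (\ref{planeord}), $\ord_{z_0}a=N$. So $a=a_0(Z-z_0)^N$, where $a_0$ is real, being the coefficient of $Z^NW^N$. Thus
\[
\frac{dz}{z-z_0}=-\zeta\frac{dw}{w-\bar z_0},\qquad\zeta^N=1.
\]
The residues at $P$ give $\zeta>0$, so $\zeta=1$. Therefore $\psi=|z-z_0|^2$ is constant on $\gamma$, and $z_0$ is determined by $F$.

\smallskip
Case 2: $d<N$. We show that $\gamma$ is straight. The curvature $k=d\tau/(i\tau\,ds)$ is meromorphic on $X$, where $ds^2=dz\,dw$. By (\ref{planeord}), $z$ and $w$ have the same poles with the same orders. At these poles $\tau\ne0,\infty$ and $ds$ has a pole, so $k=0$. At any point with $\tau\in\{0,\infty\}$, the form $ds$ is therefore holomorphic, and $k=\infty$.

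Suppose that $k\not\equiv0$. Then $k$ is non-constant and takes the value $1$ at some point $P$. By the above, $z$, $w$ and $\tau^{\pm1}$ are finite at $P$, and so is $\gamma_+=(z+i\tau,\,w-i/\tau)$.

We exclude this with the third-order identity of \cite{BM1}, which we derive in local form. By Proposition \ref{alg} we may assume that $F=0$ on $\gamma_+$. Write $F=f^jg$, where $j\geq1$, $f$ is the irreducible polynomial of $\gamma_+$, and $f\nmid g$. With $\nu=J\gamma'$,
\[
F(\gamma_++t\nu)=A\,t^j+O(t^{j+1}),\qquad A=\bigl(g\,(\partial_\nu f)^j\bigr)(\gamma_+)\not\equiv0.
\]
The curve $\gamma_+$ has the signed length element $(1-k)ds$ and the curvature $\kappa=k/(1-k)$. Let a dot denote differentiation with respect to this length.

Take a real point with $k\ne1$ and $A\neq0$. In Cartesian coordinates $(\xi,\eta)$ with origin $\gamma_+$ and axes $\gamma',\nu$, the curve $\gamma_+$ is $\eta=\kappa\xi^2/2+\dot\kappa\xi^3/6+O(\xi^4)$. The circle $C_x$ is $\eta=-\xi^2/2+O(\xi^4)$. Hence on $C_x$
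\[
F=A\Bigl(-\frac{1+\kappa}2\,\xi^2\Bigr)^j
\Bigl(1+\Bigl(\frac{\dot A}A+\frac j3\,\frac{\dot\kappa}{1+\kappa}\Bigr)\xi+O(\xi^2)\Bigr).
\]
This must be even in $\xi$. As $1+\kappa=(1-k)^{-1}$, we obtain on all of $X$
\begin{equation}\label{cube}
A^3=C(1-k)^j,\qquad C\ne0.
\end{equation}

Let $e=\ord_P(1-k)\ge1$. At $P$ the limiting tangent of $\gamma_+$ is not isotropic, while $\kappa=\infty$. So $\gamma_+(P)$ is a singular point of $\{f=0\}$. Since $d\gamma_+=(1-k)\,d\gamma$, the difference $\gamma_+-\gamma_+(P)$ vanishes to order at least $e+1$, and then so does $\nabla f(\gamma_+)$. Thus $\ord_PA\ge j(e+1)$, whereas (\ref{cube}) gives $\ord_PA=je/3$. This contradiction proves that $k\equiv0$.

Choose coordinates so that $\gamma$ lies on the first axis. Symmetry means that $F(x_1+\xi,\eta)=F(x_1-\xi,\eta)$ whenever $\xi^2+\eta^2=1$. A periodic polynomial is constant, so $F$ does not depend on the first coordinate. The direction of $\gamma$ is therefore determined by $F$, and we take $\psi=\langle c,x\rangle$ with $c$ normal to it. This completes the proof of Theorem \ref{main}.\qed

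\section{\bf Proof of Theorem \ref{rational}}\label{srat}

Let $U\subset\Omega$ be a geodesic disc so small that any two distinct points of $U$ lie on exactly two trajectories. Every trajectory meets $U$ in a connected set. For $x\in U$ choose real polynomials $P_x,Q_x$ of degree at most $n$ with $\Phi_1=P_x\circ\cL$ and $\Phi_2=Q_x\circ\cL$ on the unit circle at $x$. For $x\ne x'$, condition 1 gives $P_xQ_{x'}=Q_xP_{x'}$ at both points of $C_x\cap C_{x'}$.

Fix distinct points $p_1,\dots,p_{2n+1}\in U$. Consider the following linear system for a pair $(P,Q)$ of polynomials of degree at most $n$:
\begin{equation}\label{system}
PQ_{p_i}-QP_{p_i}=0\quad\text{on }C_x\cap C_{p_i},\qquad i=1,\dots,2n+1.
\end{equation}
The two points of $C_x\cap C_{p_i}$ have the form $A_i\pm\sqrt{D_i}\,B_i$, with $A_i,B_i,D_i$ rational in $x$. Replace the two corresponding equations by their sum and by their difference divided by $\sqrt{D_i}$. The system then has coefficients in the field $\R(\Sigma)$ of rational functions.

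Choose a basis of solutions over this field. For $x$ outside a proper algebraic subset it specializes to a basis of the solutions at $x$. One such solution is $(P_x,Q_x)$, and $Q_x\not\equiv0$ on $C_x$. So some element $(P,Q)$ of the basis has $Q(x;\cL(x,v))\not\equiv0$.

Discard also those $x$ for which $C_x$ contains a point of some $C_{p_i}\cap C_{p_j}$, $i\neq j$, or a real zero of some $Q_{p_i}|_{C_{p_i}}$. They lie on finitely many trajectories. For the remaining $x\in U$, the polynomial $PQ_x-QP_x$ has degree at most $2n$ and, by (\ref{system}), has $4n+2$ zeros on the circle $C_x$. So it vanishes on $C_x$. Thus $\Phi$ agrees on a dense open subset of $T_1U$ with a real rational function on the complexification of $T_1\Sigma$, which is an irreducible variety.

This rational function is annihilated by the generator of the flow. It is therefore constant on the generic complex fibres of $\cL$, which are irreducible conics. Hence it equals $F\circ\cL$ with $F$ rational, and $F$ is real by uniqueness. Overlapping discs give the same $F$, and $\Omega$ is connected. After clearing denominators, the identity $\Phi=F\circ\cL$ extends over $\overline\Omega$ by continuity.\qed

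\section{\bf Analytic integrals and proof of Theorem \ref{analytic}}\label{san}

In \cite{BM1,BM2}, complex singular points of $\gamma_+$ obstruct polynomial integrals. We show that an ordinary cusp obstructs analytic ones as well. The method of rescaling at a complex singularity is borrowed from the theory of separatrix splitting \cite{GL}. That normal forms at a glancing point can diverge goes back to Oshima \cite{O}.

\begin{theorem}\label{cusp}
Let $\gamma$ be an oriented analytic arc with curvature $k(s)$, where $s$ is arc length. Suppose that $k$ continues analytically along a path in the complex $s$-plane to a point where $k=\beta$ and $k'\ne0$. Then every analytic integral at a vector $\gamma'(s_0)$ is constant.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{analytic}]
Fix either orientation, and let $X$ be the compact Riemann surface of the algebraic functions $\gamma,\gamma'$. Outside a finite set $X_0\subset X$, the arc length is a local coordinate, $k$ is finite and $k'\ne0$. The non-constant function $k$ takes every value on $X$. So Theorem \ref{cusp} applies whenever $\beta\notin k(X_0)$.

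An ellipse is given by $x_1^2/a^2+x_2^2/b^2=x_3^2$, where $x_3=1$ if $K=0$. Its curvature is
\[
k=\pm(ab)^{-2}\varrho^{-3},\qquad\varrho^2=x_1^2/a^4+x_2^2/b^4+Kx_3^2
\]
(for $K=\pm1$ see \cite[Lemma 7.1]{BM2}). On a non-circular ellipse each $x_i^2$ is a real affine function of $\varrho^2$. Choose a non-real cube root $\varrho_0$ of $\pm(ab)^{-2}\beta^{-1}$, and a point of $X$ where $\varrho=\varrho_0$. As $\varrho_0^2\notin\R$, no $x_i$ vanishes there. So $x$ and the unit normal are holomorphic functions of $\varrho$, and $dx/d\varrho\ne0$. At this point $s$ is a local coordinate, $k=\beta$ and $k'\neq0$.
\end{proof}

The rest of the section proves Theorem \ref{cusp}. Suppose that a non-constant analytic integral $\Phi$ exists.

\subsection{The billiard map near the boundary}
In normal coordinates the metric is $Y^2ds^2+dh^2$, where $Y_{hh}+KY=0$, $Y(s,0)=1$ and $Y_h(s,0)=-k(s)$. If $\phi$ is the angle from $\partial_s$ to $v$, the trajectories satisfy
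\begin{equation}\label{ode}
\frac{dh}{ds}=Y\tan\phi,\qquad\frac{d\phi}{ds}=\frac{\beta Y}{\cos\phi}+Y_h=g(s)+O(|h|+|\phi|^2),
\end{equation}
where $g=\beta-k$. This system continues analytically together with $k$. Call $s$ \emph{regular} if $g(s)\ne0$. Moving $s_0$ and the path slightly, we may assume that all points of the path but the last are regular.

By the implicit function theorem there is a unique solution with small $\phi$ and $h(s)=h(s+t)=0$, and for it
\[
\phi(s)=-\tfrac12g(s)t-\tfrac16g'(s)t^2+O(t^3).
\]
Introduce the Lazutkin coordinate $\theta=\mathrm{const}\int g^{2/3}ds$ (cf.\ \cite{L}), and put $y=\theta(s+t)-\theta(s)$. Then $\phi=c_1(\theta)y+O(y^3)$, with $c_1\ne0$ at regular points. So $(\theta,y)$ are coordinates on $\{h=0\}$ near $\phi=0$. Passing to the other end of the arc, and reflecting, are the involutions
\[
\iota(\theta,y)=(\theta+y,-y),\qquad\sigma(\theta,y)=(\theta,-y+O(y^3)).
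\]
The billiard map $\M=\sigma\circ\iota$ therefore satisfies
\begin{equation}\label{map}
\M^{\pm1}(\theta,y)=(\theta\pm y,y)+O(y^3).
\end{equation}

The restriction $\sum f_i(\theta)y^i$ of $\Phi$ to $\{h=0\}$ is invariant under $\iota$ and $\sigma$. It is non-constant, since the flow is transversal to $\{h=0\}$ for $\phi\neq0$. By (\ref{map}), $f_0$ is constant, and so is the first nonzero coefficient $f_j$ with $j\ge1$. The germ $I=((\Phi-f_0)/f_j)^{1/j}$ is then holomorphic, and
\begin{equation}\label{I}
I=y+O(y^2),\qquad I\circ\iota=I\circ\sigma=-I.
\end{equation}

\begin{lemma}\label{continue}
The germ $I$ continues analytically along every path of regular points in $\{y=0\}$.
\end{lemma}

\begin{proof}
It suffices to treat a straight segment in the $\theta$-plane, which we normalize to $[0,1]$. Let $I$ be holomorphic with $|I|\le M$ for $|\theta|,|y|<\rho$, where $\rho$ is small. Let $U$ be the $\rho/2$-neighborhood of the segment.

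For $\theta\in U$ and real $y\in(0,y_0]$, with $y_0$ small, the integers $n\ge0$ such that $|\theta-ny|<3\rho/4$ form a nonempty interval. For these $n$, (\ref{map}) gives
\[
\M^{-n}(\theta,y)=(\theta-ny+O(y),\,y+O(y^2)).
\]
So $I(\M^{-n}(\theta,y))$ is defined and does not depend on $n$. It extends $I(\cdot,y)$ holomorphically to $U$, with the bound $M$.

We conclude by the classical Hartogs--Bernstein argument. Let $\zeta$ map $U$ conformally onto the unit disc with $\zeta(0)=0$, and expand $I=\sum I_n(y)\zeta^n$. Cauchy's inequalities give $|I_n|\le MR^n$ on $\{|y|<\rho\}$ for some $R>1$, and $|I_n|\le M$ on $[0,y_0]$. By the two-constants theorem, $|I_n(y)|\le MR^{n\omega(y)}$, where $\omega$ is the harmonic measure of $\{|y|=\rho\}$ in the disc slit along $[0,y_0]$. Since $\omega(y)\to0$ as $y\to0$, the series converges in a neighborhood of $U\times\{0\}$.
\end{proof}

\subsection{The limit at the cusp}
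Place the endpoint of the path at $s=0$, so that $g=6g_1s+O(s^2)$ with $g_1\neq0$. Normalize $\theta=s^{5/3}(1+O(s))$. Substitute
\[
s=\varepsilon S,\qquad\phi=g_1\varepsilon^2\Psi,\qquad h=g_1\varepsilon^3H.
\]
The resulting system (\ref{ode}) is holomorphic in $\varepsilon$, and at $\varepsilon=0$ it is
\begin{equation}\label{model}
dH/dS=\Psi,\qquad d\Psi/dS=6S.
\end{equation}
Hence, in the coordinates $\varepsilon^{-5/3}(\theta,y)$, the reflection is holomorphic in $\varepsilon$. It tends to the reflection $\sigma_0$ of (\ref{model}), which commutes with positive dilations of $(\theta,y)$. Taking $\varepsilon^{5/3}=|\theta|$, we find $r,c>0$ such that
\begin{equation}\label{scaled}
\M^{\pm1}(\theta,y)=(\theta\pm y,y)+O(|y|^3/|\theta|^2)
\end{equation}
uniformly for $|y|\le c|\theta|$ and $\theta$ in the sector $\Theta=\{0<|\theta|\le3r,\ |\arg\theta|\le7\pi/8\}$.

By Lemma \ref{continue} and the monodromy theorem, $I$ is holomorphic in some neighborhood of $\Theta\times\{0\}$ and satisfies (\ref{I}) there. We claim that, for a small $c'>0$, it extends to
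\begin{equation}\label{cone}
|\theta|<r,\quad|\arg\theta|<\pi/8,\quad|y|<c'|\theta|,\qquad\text{with }|I-y|\le C|y|^2/|\theta|.
\end{equation}

Suppose first that $|\arg y|<3\pi/4$. Then $|\theta+ny|$ is bounded below by a fixed multiple of $|\theta|+n|y|$. Put $(\theta_n,y_n)=\M^n(\theta,y)$. Since
\[
\sum_{n\geq0}\frac{|y|^3}{(|\theta|+n|y|)^2}=O(|y|^2/|\theta|),
\]
induction using (\ref{scaled}) shows that, while $|\theta+ny|<5r/2$,
\[
y_n=y+O(|y|^2/|\theta|),\qquad\theta_n=\theta+ny+O(c'n|y|)\in\Theta.
\]
Take $n$ with $3r/2<|\theta+ny|<5r/2$. Then $\theta_n$ lies in the compact set $\Theta\cap\{|\theta|\ge r\}$. So $I(\theta_n,y_n)=y_n+O(y_n^2)$ is defined and does not depend on $n$. It is holomorphic in $(\theta,y)$ and obeys the bound in (\ref{cone}). For fixed $\theta$ it equals $I(\theta,y)$ once $y$ is small enough.

For $|\arg(-y)|<3\pi/4$ we use $\M^{-1}$ in the same way. The two extensions agree near $y=0$, hence on the whole overlap of the two sectors. This proves the claim.

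By Montel's theorem, $t^{-1}I(t\theta,ty)$ converges along a sequence $t\to0^+$ to a function $I_*$ on the cone $\{|\arg\theta|<\pi/8,\ |y|<c'|\theta|\}$. It obeys the bound in (\ref{cone}) and changes sign under $\iota$ and $\sigma_0$. For $\theta>0$ and small $y/\theta>0$, the orbit of $\sigma_0\circ\iota$ stays in the cone and has $y_n/\theta_n\to0$, by the same estimates. So $I_*=\lim y_n$ along this orbit. It follows that $I_*$ is homogeneous of degree one in $(\theta,y)$.

Write the solutions of (\ref{model}) as $H=S^3-3\rho^2S+2\rho^3\xi$. At an impact time $S=\rho u$ we have
\[
\xi=\chi(u):=\tfrac12(3u-u^3),\qquad\Psi=3\rho^2(u^2-1).
\]
The pair $(\rho,u)$ is a coordinate system near $(S,\Psi)=(1,0)$. The involution $\iota$ preserves $\rho$ and exchanges the two solutions of $\chi(u)=\xi$ near the simple critical point $u=1$. Since $\theta=S^{5/3}$, homogeneity gives
\[
I_*^2=\rho^{10/3}G(\chi(u)),
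\]
where $G\not\equiv0$ is holomorphic near $1$ and $G(1)=0$. The reflection fixes $S$ and changes the sign of $\Psi$, so it multiplies $\rho^2$ by $2u^2-1$. Thus, near $u=1$,
\begin{equation}\label{functional}
G(\chi(u))=(2u^2-1)^{5/3}\,G(\chi(u^*)),\qquad u^*=(2-u^{-2})^{-1/2}.
\end{equation}
The next lemma gives a contradiction and proves Theorem \ref{cusp}.

\begin{lemma}
A germ $G$ which is holomorphic at $1$, vanishes at $1$ and satisfies (\ref{functional}) is zero.
\end{lemma}

\begin{proof}
Let $W$ be the region to the right of the curve $u(t)=\cosh t+i\sqrt3\sinh t$, $t\in\R$. The identity $\chi(2\cos\vartheta)=-\cos3\vartheta$ shows that $\chi$ maps $W$ conformally onto $\Pi=\C\setminus[1,\infty)$. It also gives $\chi(u(t))=\cosh3t$ and $\chi^{-1}[1,\infty)=\partial W\cup(-\infty,-2]$.

For $u\in\overline W\setminus\{1\}$ we have $|u|>1$, hence $|u^*|<1$, and so $\chi(u^*)\in\Pi$. Therefore $f(\chi(u))=\chi(u^*)$, $u\in W$, defines a bounded holomorphic map $f\colon\Pi\to\Pi$.

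For real $u>1$, the relation $u^{-2}+(u^*)^{-2}=2$ and convexity give $0<1-u^*<u-1$. Since $1-\chi(u)=(u-1)^2(u+2)/2$, we get $\xi<f(\xi)<1$ for real $\xi<1$. So the iterates of $f$ tend to $1$ on $(-\infty,1)$, and by Vitali's theorem they do so locally uniformly on $\Pi$. Iterating (\ref{functional}) now extends $G$ holomorphically to $\Pi$.

The right side of (\ref{functional}) is then holomorphic near $\overline W$. Its values at $u(t)$ and $u(-t)$ agree for small $t$, hence for all real $t$. So $G$ is continuous across the slit, and is entire.

As $u\to\infty$ in $\overline W$, we have $u^*\to1/\sqrt2$. Thus (\ref{functional}) gives $G(\xi)=O(|\xi|^{10/9})$, and $G=C(\xi-1)$. If $C\ne0$, the left side of (\ref{functional}) grows like $|u|^3$ and the right side like $|u|^{10/3}$, because $\chi(1/\sqrt2)\ne1$. So $C=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} D. Bhandari, \emph{Polynomial rigidity of strong-field magnetic billiards}, arXiv:2609.18937.

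\bibitem{B} M. Bialy, \emph{On totally integrable magnetic billiards on constant curvature surface}, arXiv:1208.2455.

\bibitem{BM1} M. Bialy, A.E. Mironov, \emph{Algebraic non-integrability of magnetic billiards}, J. Phys. A 49 (2016), no.~45; arXiv:1605.03372.

\bibitem{BM2} M. Bialy, A.E. Mironov, \emph{Algebraic non-integrability of magnetic billiards on the Sphere and Hyperbolic plane}, arXiv:1802.06582 (whose numbering we use); see also Uspekhi Mat. Nauk 74 (2019), no.~2, 3--26.

\bibitem{BMS} M. Bialy, A.E. Mironov, L. Shalom, \emph{Magnetic billiards: non-integrability for strong magnetic field; Gutkin type examples}, arXiv:2001.02119.

\bibitem{GL} V.G. Gelfreich, V.F. Lazutkin, \emph{Splitting of separatrices: perturbation theory and exponential smallness}, Russian Math. Surveys 56 (2001), 499--558.

\bibitem{G} A. Glutsyuk, \emph{On polynomially integrable Birkhoff billiards on surfaces of constant curvature}, J. Eur. Math. Soc. 23 (2021), 995--1049.

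\bibitem{L} V.F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973), 185--214.

\bibitem{OA} OpenAI, \emph{Rigidity of smooth billiards with a continuous caustic collar}, preprint, September 2026, github.com/openai/math.

\bibitem{O} T. Oshima, \emph{On analytic equivalence of glancing hypersurfaces}, Sci. Papers College Gen. Ed. Univ. Tokyo 28 (1978), 51--57.

\bibitem{RB} M. Robnik, M.V. Berry, \emph{Classical billiards in magnetic fields}, J. Phys. A 18 (1985), 1361--1378.

\end{thebibliography}

\end{document}
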